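\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}
\usepackage{bm,booktabs}
\allowdisplaybreaks

\begin{document}

\title{Cutoff-independent spin ordering of the hidden-charm molecular pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LHCb states $P_c(4440)$ and $P_c(4457)$ are widely regarded as the
two S-wave $\Sigma_c\bar D^*$ molecules, but calculations disagree on
which of them has spin $1/2$. In this work, we prove an ordering theorem
for the coupled $\Sigma_c\bar D^*$--$\Sigma_c^*\bar D^*$ system with S-D
wave mixing. If the spin-spin and tensor potentials have the sign of the
pion tail, the $3/2^-$ level never lies above the $1/2^-$ level, whatever
their shapes and strengths and whatever the central force. Without its
contact term, the one-boson-exchange (OBE) model therefore requires
$J^P=3/2^-$ for the $P_c(4440)$ and $1/2^-$ for the $P_c(4457)$ at every
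cutoff. With that term, we prove that the order is reversed and the
splitting exceeds 50 MeV, for all cutoffs from 1.3 to 2 GeV and all
monotone attractive central forces. The observed splitting is 17 MeV.
\end{abstract}

\maketitle

{\it Introduction}:---The hidden-charm pentaquarks are among the best
candidates for hadronic molecules (see the reviews
\cite{Chen:2016qju,Guo:2017jvc}). Such states were predicted
\cite{Wu:2010jy,Yang:2011wz} before LHCb first saw them in
$\Lambda_b\to J/\psi pK$ \cite{Aaij:2015tga}. In 2019, LHCb found the
$P_c(4312)$ and resolved two further narrow peaks \cite{Aaij:2019vzc},
\begin{eqnarray*}
P_c(4440)^+:&&m=4440.3\pm1.3^{+4.1}_{-4.7}\ {\rm MeV},\\
P_c(4457)^+:&&m=4457.3\pm0.6^{+4.1}_{-1.7}\ {\rm MeV}.
\end{eqnarray*}
Both lie just below the $\Sigma_c\bar D^*$ threshold, where the S wave
offers $J^P=1/2^-$ and $3/2^-$. The molecular picture has to say which
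peak is which.

Chen, Sun, Liu and Zhu \cite{Chen:2019asm} reproduced the three masses in
a coupled-channel OBE model and assigned $1/2^-$ to the $P_c(4440)$ and
$3/2^-$ to the $P_c(4457)$. They needed two cutoffs, $\Lambda=1.04$ and
1.32 GeV. Liu {\it et al.} \cite{Liu:2019zvb} then found, in a single
channel, that a common cutoff gives far too large a splitting. After
removing the smeared $\delta(\bm r)$ term, or contact term, from the
spin-spin force, they obtained the right size and the opposite order.
Yamaguchi {\it et al.} \cite{Yamaguchi:2019seo} attributed this inverted
order to the pion tensor force. Later studies varied the contact term
\cite{Yalikun:2021bfm,Xu:2025} or added $a_0$ and $a_1$ exchanges
\cite{Rathod:2026}, and both orders were found. Effective field theories
also lead to two solutions \cite{Liu:2019tjn,Du:2021fmf,Wang:2026prod},
with a preference for the inverted one in Ref.~\cite{Du:2021fmf}.

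These conclusions rest on numerical solutions at selected parameters.
They leave open whether the order would survive another cutoff or another
central attraction, both of which are poorly known. Ordering theorems
exist for spin lattices \cite{Lieb:1962,Nachtergaele:2005}, but they use
the conservation of total spin, which the tensor force destroys.

In this letter, we will determine the order analytically. We prove that
the signs of the spin-spin and tensor potentials suffice to enforce the
inverted order, and that the OBE model without the contact term has these
signs at every cutoff. With the contact term, we prove the order of
Ref.~\cite{Chen:2019asm} over a range of cutoffs, together with a bound
on the splitting that excludes this range. Finally, we identify the
lightest $\Sigma_c^*\bar D^*$ partner.

{\it Ordering two pentaquarks}:---We consider the $I=1/2$ channels
$\Sigma_c\bar D^*$ and $\Sigma_c^*\bar D^*$ with all partial waves. For
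$3/2^-$, this is the space of Ref.~\cite{Chen:2019asm} completed by a G
wave. The lower channels are open and are left out, so that the levels
are true eigenvalues.

Let $\bm S_1$ be the spin of the light diquark in the baryon and
$\bm S_2$ that of the $\bar D^*$. Both are spin-one operators. With heavy
quark spin symmetry, the static Hamiltonian takes the form
\begin{eqnarray}
H&=&\frac{\bm p^2}{2\mu}+\Delta\,\Pi+V_C+V_S\,O_S+V_T\,O_T,\label{H}\\
O_S&=&\bm S_1\cdot\bm S_2,\quad
O_T=3(\bm S_1\cdot\hat{\bm r})(\bm S_2\cdot\hat{\bm r})-O_S.\nonumber
\end{eqnarray}
Here, $\Pi$ projects on $\Sigma_c^*\bar D^*$, $\Delta=64.6$ MeV, and
$\mu=1104.4$ MeV. Within the $\Sigma_c$, $\bm S_1$ acts as
$\frac23\bm\sigma$. The radial potentials $V_{C,S,T}(r)$ are bounded and
vanish at infinity. We denote by $E_J$ the bottom of the $J^-$ spectrum,
measured from the $\Sigma_c\bar D^*$ threshold. Our main result is
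\begin{equation}
V_S\le0\ \text{ and }\ V_T\le0\quad\Longrightarrow\quad
E_{3/2}\le E_{1/2},\label{main}
\end{equation}
for any $V_C$, any $\mu>0$ and any $\Delta\ge0$. The inequality is strict
if the $1/2^-$ state is bound and $V_S<0$ everywhere.

To prove it, write a reduced radial wave function as $f(r)x(r)$, where
$f\ge0$ and $x$ is a unit vector in the space of partial waves. Its
energy is
\begin{eqnarray}
&&\int_0^\infty\! dr\left[\frac{f'^2+f^2|x'|^2}{2\mu}
+f^2\left(V_C+\langle\mathcal M\rangle_x\right)\right],\label{form}\\
&&\mathcal M=\frac{\bm L^2}{2\mu r^2}+\Delta\,\Pi+V_SO_S+V_TO_T.\nonumber
\end{eqnarray}
We will construct a nonlinear map from unit vectors $x$ with $J^P=1/2^-$
to unit vectors $\Phi$ with $J^P=3/2^-$, such that $|\Phi'|\le|x'|$ along
every curve and
\begin{equation}
\begin{aligned}
\langle\bm L^2\rangle_\Phi&\le\langle\bm L^2\rangle_x,&
\langle\Pi\rangle_\Phi&\le\langle\Pi\rangle_x,\\
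\langle O_S\rangle_\Phi&\ge\langle O_S\rangle_x,&
\langle O_T\rangle_\Phi&\ge\langle O_T\rangle_x.
\end{aligned}\label{four}
\end{equation}
Then no term of Eq.~(\ref{form}) increases when $fx$ is replaced by
$f\Phi$, and Eq.~(\ref{main}) follows from the variational principle.

For $1/2^-$, we couple $\bm s=\bm S_1+\bm S_2$ and $\bm j=\bm s+\bm L$,
and add the charm spin of the baryon last. The five waves $^{2s+1}L_j$
are $({}^1S_0,{}^5D_0,{}^3S_1,{}^3D_1,{}^5D_1)$, and
\begin{eqnarray*}
O_S&=&{\rm diag}(-2,1,-1,-1,1),\\
O_T&=&\begin{pmatrix}0&\sqrt2\\ \sqrt2&-2\end{pmatrix}\oplus
\begin{pmatrix}0&\sqrt2\\ \sqrt2&-1\end{pmatrix}\oplus(-1).
\end{eqnarray*}
Define $\theta,\gamma\in[0,\pi/2]$ so that $\sin^2\theta$ is the D-wave
weight of $x$ and $\cos^2\gamma$ is its $s=2$ weight. Then
$\langle\bm L^2\rangle_x=6\sin^2\theta$, and
\begin{eqnarray}
\langle O_S\rangle_x&\le&\cos2\gamma,\label{b1}\\
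\langle O_T\rangle_x&\le&\sqrt2\sin2\theta-\sin^2\theta\le1,\label{b2}\\
\langle O_T\rangle_x&\le&3\sin^2\gamma-1.\label{b3}
\end{eqnarray}
The last line holds because the first block of $O_T$ is bounded above by
${\rm diag}(2,-1)$ and the second by 1.

The subspaces $s=2$ and $\Sigma_c\bar D^*$ overlap only at total hadron
spin $3/2$. There $O_S$ has the eigenvalues $\pm1$, and its expectation
value in $\Sigma_c\bar D^*$ is $2/3$. Hence the smallest angle between
the two subspaces is $\gamma_0$, where $\cos2\gamma_0=2/3$. The triangle
inequality for angles gives
\begin{equation}
\langle\Pi\rangle_x\ge\sin^2(\gamma_0-\gamma)\quad
\text{if }\gamma<\gamma_0.\label{b4}
\end{equation}

For $3/2^-$, the $\Sigma_c\bar D^*$ waves
$({}^4S_{3/2},{}^2D_{3/2},{}^4D_{3/2})$ have
\[
O_S=\frac23\begin{pmatrix}1&0&0\\0&-2&0\\0&0&1\end{pmatrix},\quad
O_T=\frac23\begin{pmatrix}0&1&2\\1&0&-1\\2&-1&0\end{pmatrix}.
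\]
In this basis, let $e_0=(1,0,0)$ and $e_D=(0,1,2)/\sqrt5$. Let $e_*$ be
the $\Sigma_c^*\bar D^*$ S wave, with its phase chosen so that
$e_0\cos\gamma_0+e_*\sin\gamma_0$ has $s=2$. The map is
\begin{equation}
\Phi=\begin{cases}
e_0\cos\phi+e_D\sin\phi,&\gamma\ge\gamma_0,\\
e_0\cos(\gamma_0-\gamma)+e_*\sin(\gamma_0-\gamma),&\gamma<\gamma_0,
\end{cases}\label{map}
\end{equation}
with $\phi=\min(\theta,\gamma-\gamma_0,\pi/6)$. The two branches meet at
$e_0$ when $\gamma=\gamma_0$. Both $\theta$ and $\gamma$ are angular
distances from $x$ to fixed subspaces, so $|\theta'|,|\gamma'|\le|x'|$.
It follows that $|\Phi'|\le|x'|$ almost everywhere. The expectation
values in $\Phi$ are collected in Table~\ref{tab}.

\begin{table}[t]
\caption{Expectation values in the trial vector (\ref{map}). Here,
$F(\phi)=\frac{2\sqrt5}{3}\sin2\phi-\frac{8}{15}\sin^2\phi$.}\label{tab}
\renewcommand{\arraystretch}{1.5}
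\begin{tabular}{c|cccc}
\toprule
&$\bm L^2$&$\Pi$&$O_S$&$O_T$\\ \hline
$\gamma\ge\gamma_0$&$6\sin^2\phi$&0&$\frac23-\frac25\sin^2\phi$&$F(\phi)$\\
$\gamma<\gamma_0$&0&$\sin^2(\gamma_0-\gamma)$&$\cos2\gamma$&0\\
\bottomrule
\end{tabular}
\end{table}

It remains to check Eq.~(\ref{four}). For $\gamma<\gamma_0$, it follows
from Eqs.~(\ref{b1}), (\ref{b3}) and (\ref{b4}), since
$3\sin^2\gamma-1<0$. For $\gamma\ge\gamma_0$, the conditions on $\bm L^2$
and $\Pi$ are evident, and
\[
\cos2\gamma\le\cos(2\gamma_0+2\phi)\le\tfrac23-\tfrac43\sin^2\phi
\]
gives the one on $O_S$. For $O_T$, there are three cases. If
$\phi=\theta$, then $F(\theta)\ge\sqrt2\sin2\theta-\sin^2\theta$ term by
term. If $\phi=\pi/6$, then $F>1.15$. Both cases are thus settled by
Eq.~(\ref{b2}). If $\phi=\gamma-\gamma_0$, we use Eq.~(\ref{b3}) and
\[
F(\phi)-3\sin^2\gamma+1
=\tfrac{\sqrt5}{6}\sin2\phi+\tfrac{19}{15}\cos2\phi-\tfrac{23}{30}.
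\]
The right side is concave on $[0,\pi/6]$, equals $1/2$ at the left end,
and exceeds $0.18$ at the right end. It is therefore positive.

This proves Eq.~(\ref{main}). The inequality for $O_S$ is strict when
$\gamma>\gamma_0$, and that for $\bm L^2$ is strict when
$\gamma\le\gamma_0$, which proves the strict version. A pure
$\Sigma_c\bar D^*$ vector has $\gamma\ge\gamma_0$ and is mapped into
$\Sigma_c\bar D^*$. The result thus holds for the single-channel problem
as well.

The same trial state controls departures from our assumptions. The map
raises $\langle O_S\rangle$ by at most $8/3$, and $\langle O_T\rangle$ by
at most $F(\pi/6)+1+\sqrt3<4$. For potentials of arbitrary sign, we
therefore have
\begin{equation}
E_{3/2}-E_{1/2}\le\tfrac83\langle V_S^+\rangle+4\langle V_T^+\rangle,
\label{stab}
\end{equation}
where $V^+=\max(V,0)$ and the averages refer to the $1/2^-$ bound state.
The physical reduced mass of $\Sigma_c^*\bar D^*$ is 1.2\% larger than
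$\mu$. Using it can only lower the energy of $f\Phi$. It adds to the
right side of Eq.~(\ref{stab}) at most 1.2\% of the kinetic energy
carried by the $\Sigma_c^*\bar D^*$ component of the $1/2^-$ state.

We now turn to the OBE model. With a monopole form factor at each vertex,
a meson $b$ contributes through the Fourier transform $Y_b(r)$ of
$(\Lambda^2-m_b^2)^2/[(q^2+\Lambda^2)^2(q^2+m_b^2)]$. We take
$m_\pi=0.138$, $m_\eta=0.548$ and $m_\rho=m_\omega=m_V=0.78$ GeV, and
always assume $\Lambda>m_V$. The spin-dependent potentials are
\begin{eqnarray}
V_T&=&-r\partial_r\tfrac1r\partial_r
\left(c_\pi Y_\pi-c_\eta Y_\eta-c_VY_V\right),\nonumber\\
V_S&=&-\nabla^2\left(c_\pi Y_\pi-c_\eta Y_\eta+2c_VY_V\right)\nonumber\\
&=&d\,e^{-\Lambda r}-U(r),\label{VS}
\end{eqnarray}
where $U=c_\pi m_\pi^2Y_\pi-c_\eta m_\eta^2Y_\eta+2c_Vm_V^2Y_V$. The term
$d\,e^{-\Lambda r}$, with constant $d$, is the contact term. The
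$\Sigma_c\bar D^*$ potential of Ref.~\cite{Chen:2019asm}, with
$f_\pi=132$ MeV, fixes
\begin{equation}
\begin{gathered}
c_\pi=6c_\eta=\frac{gg_1}{2f_\pi^2}=15.915\ {\rm GeV}^{-2},\\
c_V=\frac{|\lambda\lambda_S|g_V^2}{6}=10.754\ {\rm GeV}^{-2}.
\end{gathered}\label{c}
\end{equation}
For the moment, we only require $c_\pi>0$ and
\begin{equation}
0\le c_\eta\le c_\pi/6,\qquad c_\pi/25\le c_V\le5c_\pi/6.\label{range}
\end{equation}
This covers Eq.~(\ref{c}), where $c_V/c_\pi=0.68$, and the couplings of
Ref.~\cite{Liu:2019zvb}, where $c_V/c_\pi=0.58$.

Put $X_b=\max(M^2-m_b^2,0)$. A Feynman parameter gives
\begin{eqnarray}
Y_b&=&\frac1{8\pi}\int_0^\Lambda\frac{dM}{M^2}\,X_b\,(1+Mr)e^{-Mr},
\label{Y}\\
V_S&=&\frac1{8\pi}\int_0^\Lambda dM\,w_S\,(3-Mr)e^{-Mr},\label{repS}\\
V_T&=&-\frac1{8\pi}\int_0^\Lambda dM\,w_T\,Mr\,e^{-Mr},\label{repT}
\end{eqnarray}
with $w_T=c_\pi X_\pi-c_\eta X_\eta-c_VX_V$ and $w_S=w_T+3c_VX_V$. Since
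$X_\pi\ge X_\eta\ge X_V$, Eq.~(\ref{range}) implies $w_S\ge w_T\ge0$.
Thus $V_T\le0$ at every cutoff.

For the sign of $U$, note that $Y_b(0)$ and
$Y_b(r)-Y_b(0)e^{-\Lambda r}$ both have the form $\int X_b\,k\,dM^2$,
where $k(M)$ is nonnegative, decreasing and independent of $b$. After an
integration by parts, each is an integral of $X_b^2$ against a positive
measure independent of $b$. By convexity in $m_b^2$,
$X_\eta\le\alpha X_\pi+(1-\alpha)X_V$ with
$\alpha=(m_V^2-m_\eta^2)/(m_V^2-m_\pi^2)=0.523$. The Cauchy--Schwarz
inequality then gives
\[
c_\eta m_\eta^2X_\eta^2\le Q\left(c_\pi m_\pi^2X_\pi^2
+2c_Vm_V^2X_V^2\right),
\]
\[
Q=c_\eta m_\eta^2\left[\frac{\alpha^2}{c_\pi m_\pi^2}
+\frac{(1-\alpha)^2}{2c_Vm_V^2}\right]<0.96.
\]
Consequently,
\begin{equation}
U(r)\ge U(0)\,e^{-\Lambda r}>0.\label{U}
\end{equation}

Without the contact term, $V_S=-U<0$ and Eq.~(\ref{main}) applies. If the
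two peaks are the lowest $1/2^-$ and $3/2^-$ levels, we conclude that
\[
P_c(4440):\ J^P=3/2^-,\qquad P_c(4457):\ J^P=1/2^-.
\]
No choice of cutoff, of central force, or of couplings in the range
(\ref{range}) can change this. By Eq.~(\ref{stab}), the opposite
assignment with $V_T\le0$ needs a spin-spin force of opposite sign, with
$\langle V_S^+\rangle>6$ MeV for a splitting of 17 MeV. The contact term
of Ref.~\cite{Chen:2019asm} and the $a_1$ exchange of
Ref.~\cite{Rathod:2026} are forces of this sign.

{\it Keeping the contact term}:---We next use the full $V_S$ of
Eq.~(\ref{VS}) with the couplings (\ref{c}). The central potential may be
any nondecreasing function, which includes the $\sigma+\rho+\omega$
attraction of Ref.~\cite{Chen:2019asm}. We will show that
\begin{equation}
E_{3/2}-E_{1/2}>50\ {\rm MeV}\quad\text{for }
1.3\le\Lambda/{\rm GeV}\le2.\label{second}
\end{equation}
The method is to bound both levels by scalar problems and then to
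eliminate $V_C$.

In GeV units, the moments that we need are
\begin{eqnarray*}
I_0&=&\textstyle\int w_S\,dM=11.590\Lambda^3-12.592\Lambda+6.541,\\
I_1&=&\textstyle\int Mw_S\,dM=8.693\Lambda^4-6.296\Lambda^2+1.932,\\
I_T&=&\textstyle\int w_T\,dM/M=1.254\Lambda^2+7.036\ln\Lambda+5.023.
\end{eqnarray*}
Define $v=V_S(0)=3I_0/8\pi$, $E_\Lambda=\Lambda^2/2\mu$ and
$\zeta=v/E_\Lambda$. On our interval, $\zeta$ increases from 2.44 to
4.88. The function $0.8\Lambda I_0-I_1$ increases from 0.14, while
$7.5\Lambda-I_T$ decreases to 0.08. Using $y^2e^{-y}\le4/e^2$ in
Eq.~(\ref{repT}), we obtain
\begin{equation}
\frac{I_1}{I_0}\le0.8\Lambda,\qquad
2\mu r|V_T|\le\frac{\mu I_T}{\pi e^2}\le0.357\Lambda.\label{mom}
\end{equation}

According to Eq.~(\ref{repS}), $V_S/v$ is the average of $h(Mr)$ with
weight $w_S$, where $h(y)=(1-y/3)e^{-y}$. This function decreases to
$-\epsilon=-e^{-4}/3$ at $y=4$ and then rises to zero. Let $\tilde V/v$
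be the average of $h(\min(Mr,4))$. Then $\tilde V$ is nonincreasing, and
\begin{equation}
V_S-\epsilon v\le\tilde V\le V_S,\qquad
-\epsilon v\le V_S\le v\,e^{-\Lambda r}.\label{env}
\end{equation}
The last inequality follows from Eq.~(\ref{U}).

We also need a bound on tensor operators. Let a unit vector $x$ have
S-wave part $u\cos\theta$, with $|u|=1$. Suppose that $T\le2$,
$\langle u|T|u\rangle=0$ and $|Tu|\le n$. The Cauchy--Schwarz inequality
for the positive form $2-T$ gives
$2-\langle T\rangle_x\ge\frac12(2\cos\theta-n\sin\theta)^2$ when
$\tan\theta\le2/n$. In this range,
\begin{equation}
\langle T\rangle_x\le n\sin2\theta
+\left(2-\tfrac12n^2\right)\sin^2\theta.\label{CS}
\end{equation}
The value of $n$ follows from an angular average, valid for any two
spins,
\begin{equation}
\overline{O_T^2}=\tfrac35\bm S_1^2\bm S_2^2+\tfrac15O_S^2+\tfrac35O_S.
\label{avg}
\end{equation}

For $3/2^-$, the S waves have $O_S=\pm1$, so we may take $n^2=16/5$.
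Moreover $O_T\le2$, since its eigenvalues are $\pm2$, $\pm1$ and
$-1\pm\sqrt3$. For every $z\ge0$, it follows that
\begin{equation}
z\langle O_T\rangle_x\le\sin^2\theta+3.24z^2.\label{z}
\end{equation}
Indeed, for $\tan\theta\le2/n$ we insert
\begin{eqnarray*}
nz\sin2\theta&\le&3.24z^2\cos^2\theta+(3.2/3.24)\sin^2\theta,\\
0.4z&\le&3.24z^2+0.04/3.24
\end{eqnarray*}
into Eq.~(\ref{CS}). Otherwise $\sin^2\theta>5/9$, and
$2z\le3.24z^2+1/3.24$ suffices.

In this sector, $O_S=-2$ occurs only in a D wave. Hence
$V_S\langle O_S\rangle_x\ge-|V_S|-V_S^+\sin^2\theta$. We also have
$\langle\bm L^2\rangle_x\ge6\sin^2\theta$ and, from Eq.~(\ref{env}),
$2\mu r^2V_S^+\le0.542\zeta$. Dropping $\Delta\Pi\ge0$ and using
Eqs.~(\ref{mom}) and (\ref{z}) with $z=2\mu r^2|V_T|/(6-0.542\zeta)$, we
find
\[
\langle\mathcal M\rangle_x\ge-V_S-2\epsilon v-c,\qquad
c=\frac{0.413E_\Lambda}{6-0.542\zeta}.
\]
Let $\mathcal E[V]$ be the bottom of the S-wave spectrum in a scalar
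potential $V$. We discard $|x'|^2$ in Eq.~(\ref{form}) for $3/2^-$. For
$1/2^-$, we use the trial wave $^1S_0$, which has $O_S=-2$ and
$\langle\Pi\rangle=2/3$. The result is
\begin{equation}
\begin{aligned}
E_{3/2}&\ge\mathcal E[V_C-V_S]-2\epsilon v-c,\\
E_{1/2}&\le\mathcal E[V_C-V_S-\tilde V]+\tfrac23\Delta.
\end{aligned}\label{scalar}
\end{equation}

The difference of these two scalar energies is smallest for $V_C=0$. This
follows from the standard single-crossing argument (see, e.g.,
Ref.~\cite{Wang:2026comp}). In a finite box, let $f_0$ and $f_1$ be the
positive ground states for $tV_C-V_S$ and $tV_C-V_S-\tilde V$, with
energies $\mathcal E_0$ and $\mathcal E_1$. The Wronskian
$f_1'f_0-f_0'f_1$ vanishes at both ends. Its derivative
$2\mu(\mathcal E_0-\mathcal E_1-\tilde V)f_0f_1$ can change sign only
from negative to positive. Hence $f_1/f_0$ is nonincreasing, and
\[
\frac{d}{dt}(\mathcal E_0-\mathcal E_1)
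=\langle V_C\rangle_0-\langle V_C\rangle_1\ge0.
\]
We integrate over $0\le t\le1$ and remove the box.

At $V_C=0$, Eq.~(\ref{env}) gives
$\mathcal E[-V_S]\ge-\beta(\zeta)E_\Lambda$, where $\beta$ is the binding
energy of the exponential well in units of $E_\Lambda$. It is convex and
increasing in $\zeta$, and it obeys $J_{2\sqrt\beta}(2\sqrt\zeta)=0$. The
first zeros of the Bessel functions $J_{1/2}$ and $J_{3/2}$ give
$\beta(2.467)=1/16$ and $\beta(5.048)=9/16$.

For the other energy, we take the trial function $e^{-\kappa r}$ with
$\kappa=0.8\Lambda$. It yields
$\langle h(Mr)\rangle=[2\kappa/(2\kappa+M)]^4$, which is convex and
decreasing in $M$. Jensen's inequality and Eq.~(\ref{mom}) imply
$\langle V_S\rangle\ge16v/81$, so that
$\mathcal E[-V_S-\tilde V]\le0.64E_\Lambda-32v/81+\epsilon v$. Collecting
all terms,
\begin{eqnarray*}
&&E_{3/2}-E_{1/2}\ge G(\zeta)E_\Lambda-\tfrac23\Delta,\\
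&&G=\left(\tfrac{32}{81}-e^{-4}\right)\zeta-0.64-\beta(\zeta)
-\frac{0.413}{6-0.542\zeta}.
\end{eqnarray*}
The function $G$ is concave, with $G(2.43)>0.124$ and $G(4.9)>0.51$.
Since $E_\Lambda\ge765$ MeV and $2\Delta/3<43.1$ MeV, this proves
Eq.~(\ref{second}).

The order of Ref.~\cite{Chen:2019asm} thus holds throughout this
interval, which contains the cutoff used there for the $P_c(4457)$. The
splitting, however, is about three times the observed one or more. No
monotone central attraction can bring both peaks to a common cutoff in
this interval.

{\it More predictions}:---The signs in Eq.~(\ref{main}) also select the
lightest partner at the $\Sigma_c^*\bar D^*$ threshold. In that channel,
$\bm S_1$ acts as $\frac23\bm K$, where $\bm K$ is the baryon spin. Let
$T$ be the tensor operator built from $\bm K$ and $\bm S_2$.

For $J=1/2$ and $3/2$, the spin projection on $\hat{\bm r}$ is $\pm3/2$
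or $\pm1/2$. The corresponding blocks of $T$ are
\[
\begin{pmatrix}0&\sqrt{3/2}\\ \sqrt{3/2}&1\end{pmatrix},\qquad
\begin{pmatrix}-3&\sqrt{3/2}&0\\ \sqrt{3/2}&0&\sqrt2\\0&\sqrt2&-1
\end{pmatrix},
\]
and both are bounded above by 2. Equation~(\ref{avg}) gives $|Tu|^2=17/4$
for $J=1/2$ and $41/10$ for $J=3/2$. By Eq.~(\ref{CS}), both sectors obey
\[
\langle T\rangle_x\le\tfrac{\sqrt{17}}{2}\sin2\phi-\tfrac18\sin^2\phi,
\quad\phi=\min\left(\theta,\arctan\tfrac{4}{\sqrt{17}}\right),
\]
because the right side equals 2 at the largest $\phi$.

We map $x$ to
$\Phi=|{}^6S_{5/2}\rangle\cos\phi+|{}^6D_{5/2}\rangle\sin\phi$, so that
$|\Phi'|\le|x'|$. This state has the largest possible
$\bm K\cdot\bm S_2$ and no larger $\langle\bm L^2\rangle$ than $x$.
Projected on total spin $5/2$, $T$ takes the values $3$, $-3/5$ and
$-12/5$, with equal weights in the S wave. Their second and third moments
are $126/25$ and $108/25$, whence
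\[
\langle T\rangle_\Phi=\tfrac{\sqrt{126}}{5}\sin2\phi+\tfrac67\sin^2\phi
\ge\langle T\rangle_x.
\]
The argument below Eq.~(\ref{four}) applies again. For any $V_C$ and
$V_S,V_T\le0$, neither the $1/2^-$ nor the $3/2^-$ level of the
$\Sigma_c^*\bar D^*$ channel lies below its $5/2^-$ level. The OBE model
without the contact term thus ties a $3/2^-$ $P_c(4440)$ to a $5/2^-$
state at the bottom of the upper triplet.

These orderings do not depend on $\mu$ or $\Delta$. They therefore carry
over to the hidden-bottom systems $\Sigma_b^{(*)}B^*$. Equation
(\ref{main}) also covers the heavy quark limit, in which all four
$\Sigma_c^{(*)}\bar D^{(*)}$ channels are degenerate and coupled. The
light degrees of freedom then form a spin-$1/2$ and spin-one pair, which
is our single-channel problem with rescaled potentials. The multiplet
with light angular momentum $3/2$ is the lower one.

{\it Summary}:---The spins of the $P_c(4440)$ and $P_c(4457)$ are a key
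test of the molecular picture. In this work, we have proved that
spin-spin and tensor forces with the sign of the pion tail order the
$3/2^-$ level below the $1/2^-$ level. The proof includes the
$\Sigma_c^*\bar D^*$ channel and S-D wave mixing to all orders, and it
allows arbitrary radial shapes. It turns the inverted assignment of
Refs.~\cite{Liu:2019zvb,Yamaguchi:2019seo} into a cutoff-independent
property of the OBE model without the contact term. The assignment of
Ref.~\cite{Chen:2019asm} depends on that term, which makes the splitting
exceed 50 MeV for $1.3\le\Lambda\le2$ GeV.

These results concern the Hamiltonian (\ref{H}) and do not fix the spins
in QCD. They omit the shifts from open decay channels and from recoil. We
have not fixed the order for a partly retained contact term
\cite{Yalikun:2021bfm}, or for the full term below 1.3 GeV; there only
Eq.~(\ref{stab}) applies. Within this framework, a measurement of
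$J^P=1/2^-$ for the $P_c(4440)$ would establish a spin-dependent force
whose sign is opposite to that of the pion tail.

\end{document}
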